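\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ga}{\gamma}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\qq}{/\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
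\title{Degenerate and Liouville integrability of spin Calogero-Moser
and spin Ruijsenaars systems on every symplectic leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spin Calogero-Moser and the rational spin Ruijsenaars
systems of a complex reductive group $G$ are degenerately integrable on
every symplectic leaf of $T^*G\qq G$, for all spin orbits and all
stabilizers, and we compute the dimensions of their Liouville tori.
Both systems are also Liouville integrable on every leaf by explicit
regular functions. In the Calogero-Moser case all level sets of these
functions are Lagrangian. We determine the leaves on which the two systems
are dual. The integrability results hold on all symplectic strata of the
compact real form as well.
\end{abstract}

\section{Introduction}

Let $G$ be a connected complex reductive group of rank $r$, with Lie algebra
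$\g$. We identify $\g^*$ with $\g$ by the trace form $(.,.)$ of a faithful
representation. On $T^*G=\g\times G$ we use the symplectic form
$\omega=d(x,\ga^{-1}d\ga)$, and we put
\[
y=\Ad_\ga x,\qquad \mu=x-y .
\]
The pair $(x,-y)$ is the moment map for two-sided translations, and $\mu$ is
the moment map for conjugations. The quotient $T^*G\qq G$ by conjugations is
a singular Poisson variety.

Invariant polynomials of $x$ are the Hamiltonians of the spin Calogero-Moser
system. If $\ga$ is a regular element of a Cartan subgroup and $p$ is the
Cartan part of $x$, then in normalized root coordinates the quadratic
Hamiltonian is
\[
\frac12(x,x)=\frac12(p,p)+\sum_{\alpha>0}
\frac{\mu_\alpha\mu_{-\alpha}}{(1-\ga_\alpha)(1-\ga_\alpha^{-1})}.
\]
Class functions of $\ga$ are the Hamiltonians of the rational spin
Ruijsenaars system. The phase spaces of both systems are the symplectic
leaves of $T^*G\qq G$. Replacing $G$ by a maximal compact subgroup gives the
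compact real form.

These systems originate in \cite{KKS}, \cite{GH}, \cite{Nek}. Reshetikhin
\cite{R} showed that they are degenerately integrable, with $r$-dimensional
tori, and dual to each other. His argument counts dimensions at regular
points and for generic orbits of $\mu$. Li and Nie \cite{LN} proved Liouville
integrability of spin Calogero-Moser systems on generic symplectic leaves.

More is known for compact groups. Zung \cite{Z} relates integrability and
reduction for proper actions in general. Feh\'er \cite{F} and
Feh\'er and Fairon \cite{FF} prove degenerate integrability within the
principal orbit type. Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} treat the
singular strata for $SU(3)$. Ma and Zhang \cite{MZ} treat $SU(n)$ with an
arbitrary orbit, on the strata lying over an open set of simple spectra of
$x$, where the rank is $n-1$. The last two papers also study how the strata
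fit together topologically, a question which we do not consider.

Here we remove all restrictions on the group, the orbit and the stabilizer,
in the complex case as well as in the compact one. Let $S$ be any symplectic
leaf of $T^*G\qq G$, and let $(x,\ga)$ be a point with closed orbit lying over
it. Denote by $L$ the stabilizer of this point and by $Z(L)$ the center of
$L$. The element $\ga$ acts on the Dynkin diagram of the reductive Lie
algebra $\g^L$ by an automorphism $\sigma$. Call a node of the diagram
{\it active} if $\mu$ has a nonzero component in the corresponding simple
ideal, and put
\begin{equation}\label{ranks}
\begin{aligned}
k&=\dim Z(L)+\#\{\mbox{active nodes}\},\\
\tilde k&=\dim Z(L)+\#\{\sigma\mbox{-orbits of nodes}\}.
\end{aligned}
\end{equation}
We prove the following.

\begin{itemize}
\item The spin Calogero-Moser system on $S$ is degenerately integrable of
rank $k$. Its integrals are the invariant polynomials of $(x,y)$
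(Theorem \ref{CM}).
\item The spectral invariants of the pencil $x+z\mu$ make it Liouville
integrable on $S$. Each of their nonempty level sets in $S$, generic or not,
is Lagrangian (Theorem \ref{CML}).
\item The rational spin Ruijsenaars system on $S$ is degenerately integrable
of rank $\tilde k$. It is also Liouville integrable, by functions which do
not depend on $S$ (Theorems \ref{RS} and \ref{RSL}).
\item One always has $\tilde k\le k$. The duality holds on $S$ exactly when
$\tilde k=k$, and there are leaves where it fails (Section \ref{duality}).
\item The statements on integrability and ranks hold on every symplectic
stratum of the compact real form (Theorem \ref{compact}).
\end{itemize}

For simple $G$ and central $L$ we get $k=\tilde k=r$, as in \cite{R}.

Liouville integrability is deduced from an additivity property of
Kirillov-Kostant forms on isospectral families (Theorem \ref{add}).
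The use of Borel subalgebras to prove isotropy comes from Ginzburg's work on
the global nilpotent cone \cite{Gi}; for Hitchin systems with poles see
\cite{BKV}, \cite{LL}. The additivity also shows that the Mishchenko-Fomenko
algebra of any regular semisimple element is complete on every adjoint orbit.
This gives a proof of Elashvili's conjecture on the index of centralizers
which does not use the classification (Remark \ref{ela}).

\section{Degenerate and Liouville integrability}\label{defs}

\subsection{}
Let $S$ be a smooth irreducible symplectic variety. For an algebra $A$ of
functions which are regular on $S$, denote by $\rk_S A$ the transcendence
degree of its restriction to $S$. It is the dimension of the span of the
differentials of $A$ at a generic point of $S$.

A {\it degenerately integrable system of rank $k$} on $S$ is a Poisson algebra
$J$ of regular functions, together with a subalgebra $I$ of its Poisson
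center, such that
\[
\rk_S I=k,\qquad \rk_S J=\dim S-k .
\]
At a generic point the spans of $dI$ and $dJ$ are then skew-orthogonal
complements of each other. So on a dense open subset we are in the setting of
Nekhoroshev \cite{N}: the $k$-dimensional level sets of $J$ carry affine
structures in which the flows of $I$ are linear. As usual we call these level
sets Liouville tori even if they are not compact. A Poisson commutative algebra
$A$ is {\it Liouville integrable} if $\rk_S A=\frac12\dim S$.

\subsection{}
A subvariety of $S$ is {\it isotropic} if the symplectic form vanishes on its
smooth locus. It is {\it Lagrangian} if, in addition, all its components have
dimension $\frac12\dim S$.

\begin{lemma}\label{crit}
Let $A$ be finitely generated and Poisson commutative. Then every isotropic
irreducible component of a level set of $A$ is Lagrangian. If such a component
exists, $A$ is Liouville integrable.
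\end{lemma}

\begin{proof}
Commutativity gives $\rk_SA\le\frac12\dim S$. For a component $F$ as in the
statement, $\frac12\dim S\ge\dim F\ge\dim S-\rk_SA\ge\frac12\dim S$.
\end{proof}

\section{Symplectic leaves of $T^*G\qq G$}\label{leaves}

\subsection{}
Superscripts will denote fixed points and centralizers, and
$\chi:\g\to\g\qq G$ is the quotient map. Each fiber of $\chi$ is a finite
union of orbits. An adjoint orbit $\cO$ carries the Kirillov-Kostant form
$\omega_\cO([v,\xi],[w,\xi])=(\xi,[v,w])$. For a map $u$ with values in one
orbit we write $\omega[u]=u^*\omega_\cO$. Then $\omega[cu]=c\,\omega[u]$ for
constant $c$, and
\begin{equation}\label{KK}
\omega[\Ad_gu_0]=-d(u_0,g^{-1}dg)
\end{equation}
for constant $u_0\in\g$ and a $G$-valued map $g$.

We use two results of Luna \cite{Lu73}, \cite{Lu75}. Let $V$ be a smooth
affine $G$-variety, $L\subset G$ a reductive subgroup, and $C$ the identity
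component of the centralizer $Z_G(L)$. Recall that $CL$ has finite index in
the normalizer $N_G(L)$.

\begin{itemize}
\item[(L1)] The map $V^L\qq C\to V\qq G$ is finite. For $v\in V^L$, the orbit
$Gv$ is closed if and only if $Cv$ is closed.
\item[(L2)] The stabilizers of points with closed orbits are reductive and
form finitely many conjugacy classes. The set $V^{\langle L\rangle}$ of points
with closed orbit and stabilizer $L$ is open in $V^L$. It is a principal
$N_G(L)/L$-bundle over a smooth locally closed subvariety of $V\qq G$. At
$v\in V^{\langle L\rangle}$ the differentials of invariant functions span
$((T_vV/\g v)^*)^L$.
\end{itemize}

\subsection{}\label{model}
We recall the description of the leaves, which is the algebraic version of
\cite{SL}. Fix a point $(x_0,\ga_0)\in T^*G$ with closed orbit and stabilizer
$L$. With $C$ as above, put
\[
\fc=\g^L={\rm Lie}\,C,\qquad D=C\ga_0,\qquad \cO=\Ad_C\,\mu(x_0,\ga_0)\subset\fc .
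\]
From now on orthogonal complements are taken in $\fc$. All elements of $D$
induce the same automorphism $\sigma$, of finite order, of the center $\fz$ of
$\fc$ and of the Dynkin diagram of $\fc$.

The variety $\fc\times D$ is a component of $(T^*G)^L$. It is therefore
symplectic, and $C$ acts on it with moment map $\mu$. Let
$\fa=\fc\cap{\rm Lie}\,L={\rm Lie}\,Z(L)$. Then $\fa=\fz^\sigma$, because
$Z_G(L)$ centralizes $\fa$ and $\fz^\sigma$ fixes every point of
$\fc\times D$. In particular $\mu(\fc\times D)\subset\fa^\perp$.

Let $Z$ be the connected component of $(x_0,\ga_0)$ in
\[
(T^*G)^{\langle L\rangle}\cap(\fc\times D)\cap\mu^{-1}(\cO).
\]
It is $C$-stable and open in $(\fc\times D)\cap\mu^{-1}(\cO)$. Its points have
closed $C$-orbits, and their stabilizer in $\fc$ is $\fa$. Hence
$\mu:\fc\times D\to\fa^\perp$ is a submersion along $Z$, and $Z$ is smooth and
irreducible. Its tangent space is the sum of $\ker d(\mu|_{\fc\times D})$ and
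the tangent space to the $C$-orbit. By (L2) the first summand is the span of
the Hamiltonian vector fields of $G$-invariant functions. So the image $S$ of
$Z$ in $T^*G\qq G$ is the symplectic leaf through our point, and
\begin{equation}\label{dims}
\dim Z=\dim\fc+\dim\fa+\dim\cO,\qquad \dim S=\dim\cO+2\dim\fa .
\end{equation}
The symplectic form of $S$ pulls back to
\begin{equation}\label{form}
\omega_Z=\omega|_Z-\omega[\mu].
\end{equation}
The kernel of $\omega_Z$ is the tangent space to the $C$-orbit. Every leaf
arises in this way, and we keep this notation throughout the paper.

Let $\Phi$ be an equivariant morphism from $T^*G$ to a smooth affine
$G$-variety $V$. By (L1), $\rk_S\Phi^*\CC[V]^G$ is the dimension of the image
of $Z$ in $V^L\qq C$. Invariants separate closed orbits. Thus, if $Cv$ is
closed for generic $v\in\Phi(Z)$, then
\begin{equation}\label{count}
\rk_S\Phi^*\CC[V]^G=\dim\Phi(Z)-\dim Cv .
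\end{equation}

\subsection{}
Call a simple ideal $\fs$ of $\fc$ {\it active} if the elements of $\cO$ have
a nonzero component in $\fs$. Write $\fc=\fz\oplus\fc_0\oplus\fc_1$, where
$\fc_1$ is the sum of the active ideals and $\fc_0$ is the sum of the other
simple ideals. Put $r_1=\rk\fc_1$, so that $k=\dim\fa+r_1$.

We will use the fact that an automorphism of a nonzero semisimple Lie algebra
has a nonzero fixed vector. For semisimple automorphisms see \cite{BM}; an
arbitrary automorphism has the same eigenvalues as its semisimple part.

\begin{lemma}\label{cycle}
Every $\sigma$-orbit of simple ideals of $\fc$ contains an active ideal.
For every $\ga\in D$ the projection $\fc^\ga\to\fc_1$ has kernel $\fa$.
\end{lemma}

\begin{proof}
Suppose that $\fc'$ is the sum of a $\sigma$-orbit of inactive ideals, and let
$(x,\ga)\in Z$. The component $x'$ of $x$ in $\fc'$ satisfies $\Ad_\ga x'=x'$
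and commutes with $x$. So $x'\in\fa\cap\fc'=0$. Then all of $(\fc')^\ga$
stabilizes $(x,\ga)$, whence $(\fc')^\ga=0$, which is impossible.
It follows that a $\ga$-fixed vector with no active components has no simple
components at all, and so lies in $\fz^\sigma=\fa$.
\end{proof}

An estimate of the following kind is used in \cite[Section 5]{LSZ} to prove
flatness of the Lie bracket away from zero.

\begin{lemma}\label{torus}
Let $\ft\subset\fc$ be a Cartan subalgebra and $\ft_1=\ft\cap\fc_1$. Let
$\fe\subset\ft$ be a subspace whose projection to $\ft_1$ has dimension $d$.
Then every irreducible component of $\cO\cap\fe^\perp$ has codimension $d$ in
$\cO$, and its generic point $\xi$ satisfies $\ft_1^\xi=0$.
\end{lemma}

\begin{proof}
The subspace $\fn=\ft_1^\xi$ is an intersection of kernels of roots. So it
takes finitely many values as $\xi$ runs over $\cO$. Let $\cO_\fn$ be the set
where the value is $\fn$. It is open in the fixed locus of a torus, so it is
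smooth, with tangent space $[\fc^\fn,\xi]$ at $\xi$.

The action of $\fn$ on $T_\xi\cO=[\fc,\xi]$ is faithful. Indeed, if
$0\ne w\in\fn$ acts by zero, then $\xi$ commutes with $[w,\fc]$. Since
$\fc=\fc^w\oplus[w,\fc]$, the subalgebra generated by $[w,\fc]$ is a nonzero
ideal contained in $\fc_1$, and $\xi$ commutes with no such ideal. The action
is also symplectic, so its nonzero weights come in opposite pairs.
Consequently $\dim\cO_\fn\le\dim\cO-2\dim\fn$.

A vector $w\in\ft_1$ is orthogonal to $[\fc^\fn,\xi]$ if and only if the
element $[w,\xi]$ of $\fc^\fn$ vanishes. So the orthogonal projection
$\cO_\fn\to\ft_1$ has constant rank $r_1-\dim\fn$, and its fibers have
dimension at most $\dim\cO-r_1-\dim\fn$.

If $\cO\cap\fe^\perp$ is nonempty, it is the preimage of an affine subspace of
codimension $d$ in $\ft_1$. Thus its components have dimension at least
$\dim\cO-d$, while $\dim(\cO_\fn\cap\fe^\perp)\le\dim\cO-d-\dim\fn$. Both
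assertions follow.
\end{proof}

\subsection{}
The next theorem says that no leaf is confined to degenerate values of
$\ga$ in $D$.

\begin{thm}\label{generic}
The projection $Z\to D$ is dominant. A generic $\ga\in D$ is semisimple, and
$\fm=\fc^\ga$ is an abelian subalgebra of dimension $\tilde k$, which consists
of semisimple elements and contains regular elements of $\fc$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the closure of the image of $Z$. Choose a dense open
$\Gamma'\subset\Gamma$ over which the fibers of $Z$ have dimension
$\dim Z-\dim\Gamma$, and on which the following numbers are constant:
$\dim\fc^\ga$, the algebraic multiplicity of the eigenvalue $1$ of $\Ad_\ga$
on $\fc$, and the number of distinct eigenvalues of $\ga$ in a faithful
representation. On $\Gamma'$ the semisimple part of $\ga$ depends continuously
on $\ga$. Fix $\ga\in\Gamma'$, with Jordan decomposition $\ga=s\exp e$. Then
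$s\in D$, the algebra $\fm=\fc^s$ is reductive, $e\in[\fm,\fm]$ and
$\fc^\ga=\fm^e$. Let $\fz(\fm)$ be the center of $\fm$.

We first show that
\begin{equation}\label{Gamma}
\dim\Gamma\le\dim\fz(\fm)+\dim\fc-\dim\fc^\ga .
\end{equation}
The map $C\times\fm\to D$, $(g,w)\mapsto gs\exp(w)g^{-1}$, is a submersion at
$(1,0)$. So if $\ga'\in\Gamma'$ is close to $\ga$, its semisimple part is
conjugate to $s\exp w$ with small $w\in\fm$. The centralizer of $s\exp w$ in
$\fc$ is $\fm^w$. By the choice of $\Gamma'$ it has dimension $\dim\fm$, so
$w\in\fz(\fm)$. Hence $\ga'$ is conjugate to $s\exp(w)\exp(e')$, where $e'$ is
one of finitely many representatives of the nilpotent orbits of $\fm$, and
$\dim\fm^{e'}=\dim\fc^\ga$. A neighborhood of $\ga$ in $\Gamma'$ is thus
covered by finitely many families of $C$-orbits of dimension
$\dim\fc-\dim\fc^\ga$, each parametrized holomorphically by an open subset of
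$\fz(\fm)$. This proves (\ref{Gamma}).

The image of $1-\Ad_\ga$ on $\fc$ is $(\fc^\ga)^\perp$. So the fiber of $Z$
over $\ga$ has dimension at most
\begin{equation}\label{fiber}
\dim\fc^\ga+\dim(\cO\cap(\fc^\ga)^\perp).
\end{equation}
Put $d=\dim\fz(\fm)-\dim\fa$. By (\ref{dims}), (\ref{Gamma}) and
(\ref{fiber}), some component $W$ of $\cO\cap(\fc^\ga)^\perp$ has codimension
at most $d$ in $\cO$. It lies in $\cO\cap\fz(\fm)^\perp$, which has pure
codimension $d$ by Lemmas \ref{cycle} and \ref{torus}. Hence $W$ is a
component of the latter variety. In particular it is stable under the
connected subgroup with Lie algebra $\fm$.

Suppose that $\fm$ is not abelian. Then $\fc^\ga$ contains a nonzero element
of $[\fm,\fm]$, namely $e$ if $e\ne0$, and any one if $e=0$. The set $W$ is
orthogonal to this element, and therefore to the ideal of $\fm$ which it
generates. This ideal contains a nonzero semisimple $h\in[\fm,\fm]$. Lemmas
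\ref{cycle} and \ref{torus}, applied to $\fe=\fz(\fm)\oplus\CC h$, show that
$W$ has codimension at least $d+1$, a contradiction.

So $\fm$ is the Lie algebra of a torus, $e=0$ and $\fc^\ga=\fm$. The number
(\ref{fiber}) now equals $\dim\cO+\dim\fa$. By (\ref{dims}) we get
$\dim\Gamma\ge\dim\fc$, that is, $\Gamma=D$.

Finally, the centralizer $\ft$ of $\fm$ in $\fc$ is reductive and
$\ga$-stable, and $[\ft,\ft]^\ga\subset\fm\cap[\ft,\ft]=0$. So $\ft$ is a
Cartan subalgebra and $\fm$ contains a regular element. This element defines a
$\ga$-stable system of positive roots, by the lexicographic order on $\CC$.
Thus $\ga$ permutes the simple coroots as $\sigma$ does, and
$\dim\fm=\dim\ft^\ga=\tilde k$.
\end{proof}

For such $\ga$ we have $\fc=\fm\oplus\fm^\perp$, and $1-\Ad_\ga$ is invertible
on $\fm^\perp$. The fiber of $Z$ over $\ga$ is a nonempty open subset of the
variety of all
\begin{equation}\label{coord}
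x=p+(1-\Ad_\ga)^{-1}\xi,\qquad p\in\fm,\quad \xi\in\cO\cap\fm^\perp .
\end{equation}

\section{Spin Calogero-Moser systems on an arbitrary leaf}

\subsection{}
Let $I$ be the algebra of functions $f(x)$ with $f\in\CC[\g]^G$, and let $J$ be
the algebra of functions $F(x,y)$ with $F\in\CC[\g\times\g]^G$. The map
$(x,-y)$ is Poisson, so $J$ is a Poisson algebra and $I$ is central in it.

\begin{thm}\label{CM}
On every symplectic leaf $S$ of $T^*G\qq G$ we have $\rk_SI=k$ and
$\rk_SJ=\dim S-k$. Thus the spin Calogero-Moser system on $S$ is degenerately
integrable of rank $k$.
\end{thm}

The proof needs two lemmas. The first compares the stabilizers of $(x,y)$ and
$(x,\ga)$, as is done for compact groups in \cite{FF}, \cite{MZ}. We write
$x_\fs$ for the component of $x$ in an ideal $\fs$.

\begin{lemma}\label{rankI}
For generic $(x,\ga)\in Z$ the element $x$ is regular semisimple in $\fc$ and
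$\dim(\fc^x\cap\fc^y)=\rk\fc-r_1$. Moreover $\rk_SI=k$, and the map
$Z\to\fc_1\qq C$ given by $x_{\fc_1}$ is dominant.
\end{lemma}

\begin{proof}
Take a generic $\ga$ and let $\ft$ be the centralizer of $\fm=\fc^\ga$ in
$\fc$. By (\ref{coord}) and Lemma \ref{torus} there is a point $(x,\ga)\in Z$
at which $\xi=\mu(x,\ga)$ satisfies $\ft_1^\xi=0$. Let $w\in\fm$ be regular.
For all but finitely many $t\in\CC$ the point $(x+tw,\ga)$ lies in $Z$, and
$\mu$ takes the same value $\xi$ there. As $t\to\infty$, the element
$t^{-1}(x+tw)$ tends to $w$, and $\fc_1^w\cap\fc_1^\xi=0$. Hence the open
conditions that $x$ be regular semisimple and that $\fc_1^x\cap\fc_1^y=0$ hold
at some point of $Z$, and so hold generically. The components of $x$ and $y$ in
$\fc_0$ are equal. So $\fc^x\cap\fc^y=\fz\oplus\fc_0^x$, of dimension
$\rk\fc-r_1$.

By (L1), $\rk_SI$ is the rank on $Z$ of the functions $f(x)$ with
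$f\in\CC[\fc]^C$. This is the dimension of the span of their Hamiltonian vector
fields on $\fc\times D$ modulo $\ker\omega_Z$. At a generic point, in the left
trivialization, these fields span $0\oplus\fc^x$. The kernel of $\omega_Z$
consists of the vectors $([u,x],\Ad_\ga^{-1}u-u)$ with $u\in\fc$. Such a vector
lies in $0\oplus\fc^x$ exactly when $u\in\fc^x\cap\fc^y$, and it vanishes
exactly when $u\in\fa$. Therefore
\[
\rk_SI=\rk\fc-(\rk\fc-r_1-\dim\fa)=k .
\]

On $Z$, the image of $x$ in $\fc\qq C$ is determined by its image in
$(\fc_1\qq C)\times\fa$. Indeed, $(1-\sigma)x_\fz$ is constant. For inactive
$\fs$ we have $x_\fs=\Ad_\ga x_{\sigma^{-1}\fs}$, and iterating this relation
leads to an active ideal by Lemma \ref{cycle}. Since
$(\fc_1\qq C)\times\fa$ has dimension $k$, the variety $Z$ dominates it.
\end{proof}

For complex groups one must also know that polynomial invariants separate the
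orbits of generic pairs $(x,y)$. We use traces on parabolic subalgebras;
compare the partial trace condition for $SU(n)$ in \cite{MZ}.

\begin{lemma}\label{closed}
For generic $(x,\ga)\in Z$ the $C$-orbit of $(x,y)$ is closed.
\end{lemma}

\begin{proof}
It is enough to treat each simple ideal $\fs$ separately. If $\fs$ is inactive,
then $x_\fs=y_\fs$ is semisimple and its orbit is closed. If $\fs$ is active,
then by the Hilbert-Mumford criterion it suffices to show that $x_\fs$ and
$y_\fs$ do not lie in a common proper parabolic subalgebra of $\fs$.

For a proper parabolic subalgebra $\fp$ and $u\in\fp$, put
$\delta_\fp(u)=\tr(\ad u|_\fp)$. On a Cartan subalgebra of $\fp$ this is the
sum of the roots of the nilradical. It is nonzero and determines $\fp$, whose
roots are those $\alpha$ with
$\langle\delta_\fp,\alpha^\vee\rangle\ge0$. Let $\Sigma$ be the finite set of
all sums of subfamilies of the eigenvalues of $\ad\xi$, $\xi\in\cO$, counted
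with multiplicity. On a given Cartan subalgebra of $\fc_1$ there are finitely
many linear forms $\delta_\fp-\delta_{\fp'}$, where $\fp,\fp'$ are proper
parabolic subalgebras of simple ideals containing the corresponding summands of
that Cartan subalgebra. By Lemma \ref{rankI} we may assume that $x$ is regular
semisimple, and that no nonzero form of this kind on $\fc_1^x$ takes a value in
$\Sigma$ at $x_{\fc_1}$.

Suppose that $x_\fs,y_\fs\in\fp$, where $\fp$ is a proper parabolic subalgebra
of an active ideal $\fs$. Let $j\ge1$ be minimal such that
$\fs'=\sigma^{-j}\fs$ is active. Then $y_\fs=\Ad_\ga^jx_{\fs'}$, so $x_{\fs'}$
lies in $\fp'=\Ad_\ga^{-j}\fp$. Since $x$ is regular semisimple, $\fp$ contains
$\fs^x$ and $\fp'$ contains $(\fs')^x$. We have
\[
\delta_\fp(x_\fs)-\delta_{\fp'}(x_{\fs'})=\delta_\fp(x_\fs-y_\fs)\in\Sigma .
\]
By our assumption $\delta_\fp=\delta_{\fp'}$ on $\fc_1^x$. Hence $\fs'=\fs$ and
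$\fp'=\fp$, and the $\sigma$-orbit of $\fs$ has length $j$.

Let $\fq$ be the sum of $\fp,\Ad_\ga\fp,\dots,\Ad_\ga^{j-1}\fp$, of $\fz$, and
of the simple ideals outside this orbit. It is a proper parabolic subalgebra of
$\fc$ normalized by $\ga$. It contains $x$, because
$x_{\sigma^i\fs}=\Ad_\ga^ix_\fs$ for $0\le i<j$. Fix a Levi subalgebra of
$\fq$. All Levi subalgebras are conjugate under the unipotent radical, so
$\ga=u\ga'$, where $u$ is in the unipotent radical and $\ga'$ normalizes both
$\fq$ and the chosen Levi subalgebra. Let $h\ne0$ be the central element of the
Levi subalgebra which lies in $[\fc,\fc]$ and is dual to $\delta_\fq$ under the
Killing form. It is fixed by $\ga'$. A positive multiple of $h$ generates a
one-parameter subgroup $\lambda$ of $C$, and $\fq$ is the sum of its
nonnegative weight spaces. Therefore $\lim_{t\to0}\lambda(t)(x,\ga)$ exists and
is fixed by $\lambda$. This limit belongs to the closed orbit $C(x,\ga)$, so
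$h\in\fa\subset\fz$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{CM}.}
It remains to compute $\rk_SJ$. The fiber of the map $(x,y):Z\to\fc\times\fc$
through a generic point $(x,\ga)$ is open in $\{x\}\times\ga C^x$, so it has
dimension $\rk\fc$. By Lemmas \ref{rankI} and \ref{closed} and by
(\ref{dims}), (\ref{count}),
\[
\rk_SJ=(\dim Z-\rk\fc)-(\dim\fc-\rk\fc+r_1)=\dim S-k.\qquad\Box
\]

\subsection{}\label{iso}
This subsection concerns an arbitrary reductive $\g$ and does not involve the
leaf $S$. Let $Y$ be a smooth irreducible variety and $u:Y\to\g$ a morphism
such that $\chi\circ u$ is constant. Then $u$ maps a dense open subset of $Y$
to one orbit, so $\omega[u]$ is a well defined rational $2$-form on $Y$.

\begin{thm}\label{add}
Let $u_0,u_1:Y\to\g$ be morphisms such that $\chi(u_0+zu_1)$ is constant on $Y$
for every $z\in\CC$. Then for every $z\in\CC$
\[
\omega[u_0+zu_1]=\omega[u_0]+z\,\omega[u_1].
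\]
\end{thm}

No regularity is assumed here, so the dimension of the orbit of $u_0+zu_1$ may
jump with $z$. The point is to show that the forms are not affected by these
jumps. Fix a Borel subgroup $B$ with Lie algebra $\fb$. The next lemma rests on
the known isotropy of the intersection of an orbit with $\fb$
\cite[Section 3.3]{CG}, whose short proof we include.

\begin{lemma}\label{borel}
Let $g$ and $v$ be holomorphic maps from a complex manifold to $G$ and to
$\fb$, and assume that $v$ takes values in one $G$-orbit. Then
$\omega[\Ad_gv]=-d(v,g^{-1}dg)$.
\end{lemma}

\begin{proof}
Fix a value $v_0$ of $v$. Locally $v=\Ad_hv_0$ for a holomorphic map $h$ to
$G$, and (\ref{KK}) gives $\omega[\Ad_gv]=-d(v,g^{-1}dg)+\omega[v]$. We must
show that $\omega[v]=0$. After stratifying $\fb\cap\Ad_Gv_0$, it is enough to
do this when $v$ is the inclusion of a smooth irreducible subvariety. We may
replace this subvariety by a smooth irreducible variety which dominates it. By
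the Bruhat decomposition we can then take $h=b_1nb_2$, where $n$ is constant
and $b_1,b_2$ are morphisms to $B$. We get
\[
(v_0,h^{-1}dh)=(\Ad_{b_1}^{-1}v,\,b_1^{-1}db_1)+(v_0,\,b_2^{-1}db_2).
\]
The pairing on $\fb$ factors through the abelian algebra $\fb/[\fb,\fb]$. The
image of $v$ in this algebra takes finitely many values, hence is constant, and
the images of $b_i^{-1}db_i$ are closed forms. So the right side is closed, and
$\omega[v]=0$ by (\ref{KK}).
\end{proof}

\begin{lemma}\label{poly}
Let $u:Y\times\CC\to\g$ be a morphism such that $\chi(u(\cdot,z))$ is constant
for every $z$. Then there is a polynomial $\Omega(z)$, whose coefficients are
regular $2$-forms on $Y$, such that $\omega[u(\cdot,z)]=\Omega(z)$ for every
$z\in\CC$.
\end{lemma}

\begin{proof}
Let $V\subset Y\times\CC$ be the dense open set where $\ad u$ has maximal rank.
For fixed $z$ the map $u$ sends $V\cap(Y\times\{z\})$ to one orbit. So for a
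vector field $\partial$ on $Y$ we can solve $\partial u=[w_\partial,u]$ with
$w_\partial$ regular, locally on $V$. The formula
$\Omega(\partial,\partial')=(u,[w_\partial,w_{\partial'}])$ defines a $2$-form
along $Y$, depending on $z$, which is regular on $V$ and equals
$\omega[u(\cdot,z)]$ there.

We show that $\Omega$ has no pole along any prime divisor
$E\subset Y\times\CC$. Consider the variety of pairs formed by a point of
$Y\times\CC$ and a Borel subalgebra containing the value of $u$ at that point.
It is proper and surjective over $Y\times\CC$. Choose in it a closed
irreducible subvariety which is dominant and generically finite over
$Y\times\CC$. Let $N$ be its normalization and $\nu:N\to Y\times\CC$ the
resulting proper surjection. Some prime divisor $E'\subset N$ dominates $E$.
Near a generic point of $E'$ the variety $N$ is smooth, and in suitable
analytic coordinates
\[
\nu(\tau,q)=(t,q)=(\tau^j,q),\qquad E=\{t=0\},\quad E'=\{\tau=0\}.
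\]
Using a local section of $G\to G/B$, write $u\circ\nu=\Ad_gv$ with holomorphic
$g\in G$ and $v\in\fb$. The $2$-form $\eta=-d(v,g^{-1}dg)$ is holomorphic. By
Lemma \ref{borel}, it agrees with $\nu^*\Omega$ on the level sets of $z$, on a
dense open set. Therefore
\[
\nu^*(\Omega\wedge dz)=\eta\wedge\nu^*dz .
\]
A meromorphic form with a pole along $t=0$ still has a pole after the
substitution $t=\tau^j$, since this is so for $t^{-i}$ and $t^{-i}dt$ with
$i\ge1$. Hence $\Omega\wedge dz$ has no pole along $E$, and neither has
$\Omega$. As $Y\times\CC$ is smooth, $\Omega$ is regular everywhere, and so it
is a polynomial in $z$.

Now let $z_0$ be arbitrary and take $E=Y\times\{z_0\}$. We may use $t=z-z_0$
and coordinates $q$ on $Y$. The restriction of $\eta$ to the slice with a given
$\tau$ is $\Omega(z_0+\tau^j)$. This holds for generic $\tau$, and so by
continuity for $\tau=0$. By Lemma \ref{borel} applied to $E'$, the restriction
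of $\eta$ to $\tau=0$ is also $\omega[u(\cdot,z_0)]$.
\end{proof}

\noindent{\it Proof of Theorem \ref{add}.}
By homogeneity and continuity, $\chi(zu_0+u_1)$ is also constant on $Y$ for
every $z$. Lemma \ref{poly} gives two polynomials
$\Omega(z)=\omega[u_0+zu_1]$ and $\Omega'(z)=\omega[zu_0+u_1]$. For $z\ne0$
they satisfy $\Omega(z)=z\Omega'(1/z)$. Hence
$\Omega(z)=\Omega(0)+z\Omega'(0)$.\hfill$\Box$

\subsection{}
Let $A$ be the algebra generated by the coefficients, with respect to $z$, of
the functions $f(x+z\mu)$, $f\in\CC[\g]^G$. It is finitely generated, and
$I\subset A\subset J$.

\begin{thm}\label{CML}
The algebra $A$ is Liouville integrable on every symplectic leaf $S$ of
$T^*G\qq G$. Every nonempty level set of $A$ in $S$ is Lagrangian.
\end{thm}

\begin{proof}
Commutativity follows from the argument of Mishchenko and Fomenko \cite{MF}.
Let $f,f'\in\CC[\g]^G$, $u_0,u_1\in\g$ and $z\ne z'$. Put
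$v=\nabla f(u_0+zu_1)$ and $v'=\nabla f'(u_0+z'u_1)$. A gradient commutes with
the point at which it is taken, so $[v,v']$ is orthogonal to $u_0+zu_1$ and to
$u_0+z'u_1$. Hence
\begin{equation}\label{shift}
(u_0,[v,v'])=(u_1,[v,v'])=0 .
\end{equation}
Take $u_0=x$ and $u_1=\mu$. The bracket of $f(x+z\mu)$ and $f'(x+z'\mu)$ is a
linear combination of $(x,[v,v'])$ and $(y,[v,v'])$, so it vanishes.

Let $F$ be an irreducible component of a level set in $S$. Choose a smooth
irreducible locally closed $Y\subset Z$ which dominates $F$. Since $\chi(x)$ is
constant on $Y$, we can shrink $Y$ so that $x$ takes values in one orbit.
Locally on $Y$ write $x=\Ad_gu$ with constant $u$, and put $h=\ga g$. Then
$y=\Ad_hu$ and
\[
(x,\ga^{-1}d\ga)=(u,h^{-1}dh)-(u,g^{-1}dg).
\]
By (\ref{KK}), $\omega|_Y=\omega[x]-\omega[y]$. Theorem \ref{add} for the
pencil $x+z\mu$ at $z=-1$ gives $\omega[y]=\omega[x]-\omega[\mu]$. So the form
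(\ref{form}) vanishes on $Y$, and $F$ is isotropic. Now apply Lemma \ref{crit}.
\end{proof}

\subsection{}
Consider $G=SL_n$. The orbit of $(x,\ga)$ is closed when $\CC^n$ is a
semisimple module over the algebra generated by $x$ and $\ga$. Let
$n_1,\dots,n_l$ be the dimensions of its pairwise non-isomorphic simple
submodules. Then $\fc$ has rank $\sum n_i-1$ and $\sigma$ is trivial, so all
simple ideals are active by Lemma \ref{cycle}. Thus
\[
k=\tilde k=n_1+\dots+n_l-1 .
\]
The tori have dimension $n-1$ precisely when the module is multiplicity free.

\section{Rational spin Ruijsenaars systems on an arbitrary leaf}

\subsection{}
Let $\tilde I$ be the algebra of regular class functions of $\ga$, and let
$\tilde J$ be the algebra of functions $F(\mu,\ga)$ with
$F\in\CC[\g\times G]^G$. Functions of $\ga$ commute with each other and $\mu$
generates conjugations. So $\tilde J$ is a Poisson algebra and $\tilde I$ is
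central in it.

\begin{thm}\label{RS}
On every symplectic leaf $S$ we have $\rk_S\tilde I=\tilde k$ and
$\rk_S\tilde J=\dim S-\tilde k$. Thus the rational spin Ruijsenaars system on
$S$ is degenerately integrable of rank $\tilde k$.
\end{thm}

\begin{proof}
Let $(x,\ga)\in Z$ be generic, $\fm=\fc^\ga$ and $\xi=\mu(x,\ga)$. By Theorem
\ref{generic}, $\rk_S\tilde I$ is the dimension of the image of $D$ in
$G\qq G$. The $C$-conjugates of $\ga\exp\fm$ contain a neighborhood of $\ga$ in
$D$. The map $\fm\to G\qq G$ given by $w\mapsto\ga\exp w$ has discrete fibers,
as one sees by diagonalizing $\ga$ and $\fm$ simultaneously in a faithful
representation. Hence $\rk_S\tilde I=\dim\fm=\tilde k$.

Let $T$ be the torus with Lie algebra $\fm$. It is the identity component of
$C^\ga$. Since $\ga$ is semisimple, its $C$-conjugacy class is closed by (L1).
So for $v\in\fc$ the orbit $C(v,\ga)$ is closed if and only if $Tv$ is closed.
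For fixed $p$, formula (\ref{coord}) defines a $T$-equivariant closed embedding
$\fm^\perp\to\fc$ which sends $\xi$ to $x$. The orbit $C(x,\ga)$ is closed,
with stabilizer $\fa$ in $\fc$. Therefore the same is true of $C(\xi,\ga)$.

The fiber of the map $(\mu,\ga):Z\to\fc\times D$ through our point is open in
$(x+\fm)\times\{\ga\}$. By (\ref{count}),
\[
\rk_S\tilde J=(\dim Z-\tilde k)-(\dim\fc-\dim\fa)=\dim S-\tilde k .
\]
\end{proof}

\subsection{}
To construct commuting integrals we need a consequence of Theorem \ref{add}.

\begin{cor}\label{MF}
Let $\beta\in\g$ be regular semisimple. Let $Y$ be smooth and irreducible, and
let $\xi:Y\to\g$ be a morphism such that $\chi(\beta+z\xi)$ is constant for
every $z$. Then $\omega[\xi]=0$. Consequently the Mishchenko-Fomenko algebra,
generated by the coefficients of $f(\beta+z\xi)$ with $f\in\CC[\g]^G$, is
Liouville integrable on every adjoint orbit, and its nonempty level sets in
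every orbit are Lagrangian.
\end{cor}

\begin{proof}
Theorem \ref{add} gives $\omega[\beta+z\xi]=z\,\omega[\xi]$. Work near a point
of $Y$ and near $z=0$. By the implicit function theorem
$\beta+z\xi=\Ad_gh$, where $g\in G$ and $h\in\g^\beta$ are holomorphic, and
$g=1$, $h=\beta$ for $z=0$. The restriction of $\chi$ to $\g^\beta$ is
injective near $\beta$, so $h$ depends only on $z$. For vector fields
$\partial,\partial'$ on $Y$ we get
\[
\omega[\beta+z\xi](\partial,\partial')
=(h,[g^{-1}\partial g,g^{-1}\partial'g])=O(z^2).
\]
Hence $\omega[\xi]=0$. The rest follows from (\ref{shift}) and Lemma
\ref{crit}.
\end{proof}

\begin{rem}\label{ela}
{\rm By Bolsinov's criterion, in the form given in \cite[Lemma 2.1]{PY}, if the
Mishchenko-Fomenko algebra of a regular element is Liouville integrable on the
orbit of a non-central $\xi$, then the Lie algebra $\g^\xi$ has index $r$. This
equality is Elashvili's conjecture. It was established by Yakimova, de Graaf,
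and Charbonnel and Moreau with the help of the classification, see \cite{CM}.
It is used in \cite{PY} to obtain integrability on all orbits for generic
$\beta$. We have not used it, so Corollary \ref{MF} gives a uniform proof.}
\end{rem}

\subsection{}
Fix a finite dimensional subspace $U\subset\CC[G]^G$ which generates this
algebra. For $\varphi\in U$ define an equivariant map $\beta_\varphi:G\to\g$ by
\[
(\beta_\varphi(\ga),u)=\frac{d}{dt}\Big|_{t=0}\varphi(\ga\exp tu).
\]
Let $\tilde A_\varphi\subset\tilde J$ be generated by $\tilde I$ and by the
coefficients of $f(\beta_\varphi(\ga)+z\mu)$, $f\in\CC[\g]^G$.

\begin{thm}\label{RSL}
There is a dense open subset of $U$ such that, for $\varphi$ in this subset,
$\tilde A_\varphi$ is Liouville integrable on every symplectic leaf of
$T^*G\qq G$.
\end{thm}

\begin{proof}
For $F,F'\in\tilde J$ write $dF=d_\mu F+d_\ga F$, and let $\Pi$ be the Poisson
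tensor of $T^*G$. We have $\Pi(d_\ga F,d_\ga F')=0$. Invariance gives
$\Pi(d_\mu F,dF')=\Pi(dF,d_\mu F')=0$. It follows that
\[
\{F,F'\}=-\Pi(d_\mu F,d_\mu F')=\pm(\mu,[\nabla_\mu F,\nabla_\mu F']).
\]
By (\ref{shift}) with $u_0=\beta_\varphi(\ga)$ and $u_1=\mu$, the algebra
$\tilde A_\varphi$ is commutative.

For $\ga\in D$ the element $\beta_\varphi(\ga)$ is fixed by $L$ and by $\ga$.
So it lies in $\fc^\ga$, and it represents the differential of $\varphi|_D$.
Class functions have rank $\tilde k$ on $D$. Hence for generic $\ga$ the linear
map $U\to\fc^\ga$, $\varphi\mapsto\beta_\varphi(\ga)$, is onto. By Theorem
\ref{generic}, for $\varphi$ in a dense open subset of $U$ the element
$\beta_\varphi(\ga)$ is regular semisimple in $\fc$ for generic $\ga\in D$. By
(L2) there are finitely many pairs $(L,D)$ up to conjugacy, so one subset
serves for all leaves.

Take such a $\varphi$. Let $Z'\subset Z$ be a dense open $C$-stable subset on
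which $\ga$ is semisimple and $\beta_\varphi(\ga)$ is regular semisimple in
$\fc$. Let $F$ be an irreducible component of a level set of
$\tilde A_\varphi$ in $S$ which meets the image of $Z'$; this image is open. On
the preimage of $F$ in $Z'$ the image of $\ga$ in $G\qq G$ is constant. By
(L1), $\ga$ runs there over finitely many $C$-conjugacy classes. Hence $F$ is
dominated by a smooth irreducible $Y\subset Z'$ on which $\ga$ is constant.
Then $\omega|_Y=0$. For each $z$ the image of $\beta_\varphi(\ga)+z\mu$ in
$\g\qq G$ is constant on $Y$, and by (L1) so is its image in $\fc\qq C$.
Corollary \ref{MF}, applied to $\fc$, gives $\omega[\mu]=0$ on $Y$. So $F$ is
isotropic, and Lemma \ref{crit} applies.
\end{proof}

\section{The duality and the compact real form}\label{duality}

\subsection{Leaves on which the two systems are dual}

We say that the two systems are {\it dual} on $S$ if, at a generic point, the
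action variables of each form a system of local coordinates on the Liouville
torus of the other. This is the local form of the duality of \cite{R}.

\begin{thm}\label{dual}
On every leaf $S$ the matrix of Poisson brackets between generators of $I$ and
generators of $\tilde I$ has generic rank $\tilde k$, and $\tilde k\le k$. The
systems are dual on $S$ if and only if every $\sigma$-orbit of nodes contains
exactly one active node.
\end{thm}

\begin{proof}
Let $(x,\ga)\in Z$ be generic and $\fm=\fc^\ga$. The flow of $\varphi\in U$
translates $x$ by multiples of $\beta_\varphi(\ga)$. So the Hamiltonian vector
fields of $\tilde I$ span the tangent spaces of $(x+\fm)\times\{\ga\}$. As in
the additive inverse eigenvalue problem \cite{Fr}, the map $\fm\to\g\qq G$,
$w\mapsto\chi(x+w)$, is finite. Indeed, for a homogeneous invariant $f$ the
polynomial $f(x+w)$ equals $f(w)$ up to terms of degree less than $\deg f$, and
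the only nilpotent element of $\fm$ is zero. So this map is generically an
immersion, and the matrix of brackets has rank $\tilde k$.

It follows that $I$ has rank $\tilde k$ on the $\tilde k$-dimensional
Ruijsenaars tori, and that $\tilde I$ has rank $\tilde k$ on the
$k$-dimensional Calogero-Moser tori. Thus duality is equivalent to
$k=\tilde k$. By Lemma \ref{cycle} every $\sigma$-orbit of nodes contains an
active node, and the theorem follows from (\ref{ranks}).
\end{proof}

\subsection{A leaf without duality}

Let $G=PGL_{2n}$ with $n\ge2$. Take $x={\rm diag}(x_1,x_2)$ diagonal with
distinct eigenvalues, and
\[
\ga=\begin{pmatrix}0&P\\Q&0\end{pmatrix},
\]
where $P$ and $Q$ are invertible $n\times n$ matrices without zero entries. The
pair $(x,\ga)$ has no proper nonzero invariant subspace, so its orbit is
closed. An element of its stabilizer is represented by a diagonal matrix $h$
with $h\ga h^{-1}=c\ga$ for a scalar $c$. This forces $h$ to be proportional to
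${\rm diag}(1_n,\pm1_n)$. Thus $L$ has order two,
$[\fc,\fc]=sl_n\oplus sl_n$, and $\sigma$ is an involution exchanging the two
summands. The blocks $x_1-Px_2P^{-1}$ and $x_2-Qx_1Q^{-1}$ of $\mu$ are not
diagonal, so both summands are active. On the leaf through this point
\[
k=2n-2,\qquad\tilde k=n-1,
\]
while $r=2n-1$. The point can be chosen with $x$ skew-Hermitian and $\ga$
unitary.

\subsection{The compact real form}

Let $K$ be a compact connected group with Lie algebra $\mathfrak k$ and
complexification $G$. We take the faithful representation to be unitary on $K$
and the space $U$ to be spanned by functions which are real on $K$. In Theorem
\ref{RSL} we can then choose $\varphi$ real on $K$. Each of the algebras
$I,J,A,\tilde I,\tilde J,\tilde A_\varphi$ is spanned by functions which are
real on $T^*K=\mathfrak k\times K$.

\begin{thm}\label{compact}
Consider any connected symplectic stratum of the reduction of $T^*K$ at any
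coadjoint orbit. On this stratum the real forms of $I\subset J$ and
$\tilde I\subset\tilde J$ are degenerately integrable systems, of the ranks
given by {\rm(\ref{ranks})}. The real forms of $A$ and $\tilde A_\varphi$ are
Liouville integrable. All ranks are attained on a dense open subset of the
stratum.
\end{thm}

\begin{proof}
A point of $\mathfrak k\times K$ is a pair of normal matrices, so it has
minimal norm in its $G$-orbit. By the Kempf-Ness theorem \cite{KN} this orbit
is closed, and the stabilizer $L$ is the complexification of $K\cap L$. The
stratum through the point is the image of a connected real manifold
$Z_{\mathbb R}$, defined as in Section \ref{model} with $K$ and $K\cap L$ in
place of $G$ and $L$; see \cite{SL}. By what was just said,
$Z_{\mathbb R}\subset Z$. The count which gave (\ref{dims}) shows that
$\dim_{\mathbb R}Z_{\mathbb R}=\dim_\CC Z$, and that the stratum has real
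dimension $\dim_\CC S$. Since $Z_{\mathbb R}$ is totally real, the tangent
spaces of $Z$ along it are the complexifications of its tangent spaces, and a
proper closed subvariety of $Z$ meets it in a nowhere dense set. So the ranks
found in Theorems \ref{CM}, \ref{CML}, \ref{RS} and \ref{RSL} are attained on a
dense open subset of the stratum. The commutation relations hold on $T^*K$ by
restriction from $T^*G$.
\end{proof}

\section{Conclusion}

Both spin systems remain integrable, in the degenerate sense and in the sense
of Liouville, on all leaves of $T^*G\qq G$, and the same global functions serve
as integrals on all of them. What changes from leaf to leaf is the dimension of
the tori. It is given by (\ref{ranks}), and the two dimensions can differ only
when $\ga$ acts nontrivially on the Dynkin diagram of $\g^L$.

We have not determined whether all level sets of $\tilde A_\varphi$ are
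Lagrangian. It would also be interesting to find an analogue of Theorem
\ref{add} for conjugacy classes in $G$, with a view to trigonometric spin
Ruijsenaars systems on singular leaves of moduli spaces of flat connections.

\end{document}
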